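\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Short Proofs Of Lipschitz Retraction Bounds]{Short Proofs Of Bounds For The Lipschitz Retraction Constant In Classical Sequence Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of all of Mahesh's bounds for the optimal Lipschitz constant $k_0(X)$ of a retraction of the unit ball of $X$ onto its sphere, where $X$ is $l_p$, $c_0$ or $l_\infty$. In the last two spaces the simpler arguments also give better constants: $k_0(c_0)=\frac{5+\sqrt{17}}{2}$ and $k_0(l_\infty)\le 3+\sqrt7$.
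\end{abstract}

\maketitle

\section{Introduction}
\noindent Write $B_X$ for the closed unit ball of a real Banach space $X$, and $S_X$ for its unit sphere. By a retraction we mean a map $R:B_X\to S_X$ whose restriction to $S_X$ is the identity. Brouwer's theorem rules out continuous retractions in finite dimensions, whereas Benyamini and Sternfeld \cite{BS} found a Lipschitz one in every infinite-dimensional space. The optimal retraction problem asks for the value of
\[
k_0(X):=\inf\{K:\text{some retraction }B_X\to S_X\text{ is $K$-Lipschitz}\}.
\]
One always has $k_0(X)\ge3$ \cite{GK}. Upper bounds were obtained for $l_1$ by Annoni and Casini \cite{AC}, for $c_0$ by Piasecki \cite{P}, and for $l_\infty$ by Casini and Piasecki \cite{CP}. Mahesh \cite{M} recently improved all three and proved new lower bounds. His results compare with ours as follows ($\kappa_p$ is defined in Theorem \ref{lp}).
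\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{Mahesh \cite{M}} & \text{This paper} & \text{Theorem}\\ \hline
k_0(l_p)\ge\kappa_p,\quad k_0(l_1)\ge3+\sqrt5 & \text{the same} & \text{\ref{lp}}\\
k_0(c_0)\ge4 & k_0(c_0)\ge\frac12(5+\sqrt{17})=4.561\ldots & \text{\ref{c0low}}\\
k_0(l_\infty)\le20.5 & k_0(l_\infty)\le3+\sqrt7=5.645\ldots & \text{\ref{linf}}\\
k_0(c_0)\le6+4\sqrt2 & k_0(c_0)\le\frac12(5+\sqrt{17}) & \text{\ref{c0up}}\\
k_0(l_1)\le4+\sqrt{13} & \text{the same} & \text{\ref{l1}}
\end{array}
\]
In particular $k_0(c_0)$ is determined. As far as we know, no exact value of $k_0$ had been found before.

The main simplification is in $c_0$ and $l_\infty$. A single formula built from maxima and minima replaces the two constructions of \cite{M}. Its Lipschitz constant can be read off, and no minimal displacement estimate is needed. The lower bound in $c_0$ compares the values of $R$ at four points, and does not use lengths of curves. In $l_1$ we keep Mahesh's retraction but estimate it differently, which removes his coordinate-by-coordinate case analysis and the density argument. For the lower bound in $l_p$ the strategy remains his, and we only shorten its execution. The only results used without proof are the fixed point theorems of Brouwer and Banach.

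\section{Lower Bounds}
\noindent In this section $X$ is $c_0$ or $l_p$ with $1\le p<\infty$, and $R$ is a $K$-Lipschitz retraction, so $K\ge1$. We extend $R$ to $X$ by putting $R(z):=z$ for $\|z\|\ge1$. Cutting a segment where it crosses $S_X$ shows that the extension is still $K$-Lipschitz. Clearly $\|z-R(z)\|\le2$ for all $z$. For a finite set $A\subset\mathbb N$, let $P_A$ be the projection onto the coordinates in $A$.

\begin{lemma}\label{onto}
Let $v:P_AX\to\ker P_A$ be continuous and let $w\in P_AX$. Then $P_AR(u+v(u))=w$ for some $u\in P_AX$.
\end{lemma}

\begin{proof}
The map $u\mapsto w+u-P_AR(u+v(u))$ is continuous, and it takes the finite-dimensional space $P_AX$ into its closed ball of radius $2$ about $w$. By Brouwer's theorem it has a fixed point.
\end{proof}

\noindent Following \cite{M}, we treat $l_p$ by using Brouwer's theorem twice and then moving out to the sphere.

\begin{theorem}\label{lp}
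For $1\le p<\infty$, let $\kappa_p$ be the unique solution $\kappa>1$ of
\[
\frac{2}{\kappa^p}+\frac{2}{(\kappa-1)^p}=1.
\]
Then $k_0(l_p)\ge\kappa_p$, and $\kappa_p>3$ when $p\le1.6$. Moreover, $k_0(l_1)\ge3+\sqrt5$.
\end{theorem}

\noindent This equation is a rearrangement of $2^{1/p}/\kappa=(1-2/\kappa^p)^{1/p}(1-1/\kappa)$, which defines $\kappa_p$ in \cite{M}.

\begin{proof}
Fix $0<q<2^{1/p}$, and write $x\perp y$ when $x$ and $y$ have disjoint supports. We claim that if $\|x\|<1$ and $x\perp R(x)$, then there is $y$ with
\[
y\perp x,\qquad y\perp R(x+y),\qquad \|x+y\|<1,\qquad K\|y\|\ge q.
\]
Choose a unit vector within $2^{1/p}-q$ of $R(x)$ whose support $A$ is a finite subset of $\supp R(x)$. Lemma \ref{onto}, with $v\equiv x$ and $w=0$, gives $y$ supported in $A$ such that $R(x+y)$ vanishes on $A$. We have $\|x+y\|<1$, since otherwise $R(x+y)=x+y$ would force $y=0$. Disjoint unit vectors are at distance $2^{1/p}$, so $K\|y\|\ge\|R(x+y)-R(x)\|\ge q$. This proves the claim.

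Applied at the origin, the claim gives a point $x\perp R(x)$ whose norm $r$ satisfies $q/K\le r<1$. Apply it again at this $x$ to get $y$, and put $s:=(1-r^p)^{1/p}>\|y\|$. The point $z:=x+sy/\|y\|$ lies on the sphere, so $R(z)=z$. As $y$ is disjoint from both $x$ and $R(x+y)$,
\[
Ks-q\ \ge\ K(s-\|y\|)\ \ge\ \|z-R(x+y)\|\ \ge\ \bigl(s^p+(1-r)^p\bigr)^{1/p}\ \ge\ ds.
\]
Here we may always take $d=1$, and for $p=1$ we may take $d=2$. Thus $K>d$ and $s\ge q/(K-d)$. Since $r^p+s^p=1$, letting $q\to2^{1/p}$ gives
\[
\frac{2}{K^p}+\frac{2}{(K-d)^p}\le1.
\]
The left side decreases in $K>d$. With $d=1$ we get $K\ge\kappa_p$, and with $p=1$, $d=2$ we get $K\ge3+\sqrt5$. Finally, for $p\le1.6$ we have $2\cdot3^{-p}+2\cdot2^{-p}>0.344+0.659>1$, so $\kappa_p>3$.
\end{proof}

\noindent For $c_0$ we use Lemma \ref{onto} once, with a tail $v$ that points against $R$. Solving $x=-\theta R(x)/K$ is the idea behind the classical bound $k_0(X)\ge3$ \cite{GK}, and combining a contraction with a compact map in this way goes back to Krasnosel'skii \cite{Kr}.

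\begin{theorem}\label{c0low}
$k_0(c_0)\ge\frac12(5+\sqrt{17})$.
\end{theorem}

\begin{proof}
Fix $0<\theta<1$ and let $A$ be the finite set $\{j:|R(0)_j|\ge1-\theta\}$. For $u\in P_Ac_0$, the map $v\mapsto-\frac\theta K(I-P_A)R(u+v)$ is a $\theta$-contraction of $\ker P_A$. Its fixed point $v(u)$ satisfies $\|v(u)-v(u')\|\le\frac{\theta}{1-\theta}\|u-u'\|$. Lemma \ref{onto} therefore gives $x=u+v(u)$ with
\begin{equation}\label{point}
R(x)_j=-\theta\sign R(0)_j\quad(j\in A),\qquad\quad x_j=-\tfrac\theta K R(x)_j\quad(j\notin A).
\end{equation}
Put $r:=\|x\|$. If $r\ge1$, then $R(x)=x$ and \eqref{point} gives $r=\theta$, which is absurd. So $r<1$.

We first bound $r$ from below. Some coordinate of $R(0)$ is $\pm1$, so \eqref{point} gives $Kr\ge1+\theta$. Hence the segment $[0,x]$ contains a point $y$ of norm $\theta/K$. Choose $j$ with $R(y)_j=\sigma\in\{\pm1\}$. Then $\sigma R(0)_j\ge1-\theta$, so $j\in A$ and $R(x)_j=-\theta\sigma$. Consequently
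\[
1+\theta\le K\|x-y\|=Kr-\theta,\qquad\text{that is,}\qquad r\ge\frac{1+2\theta}{K}.
\]

Now choose $i$ with $|R(x)_i|=1$. By \eqref{point}, $i\notin A$, so $x_i$ has modulus $\theta/K$ and sign opposite to $R(x)_i$. Form $z$ from $x$ by increasing the modulus of $x_i$, and that of one coordinate where $x$ attains its norm, by $1-r$. Then $\|z\|=1$ and $\|z-x\|=1-r$. Comparing the $i$th coordinates of $R(z)=z$ and $R(x)$ gives $1+\theta/K+(1-r)\le K(1-r)$. Therefore
\[
1+\frac\theta K\le(K-1)\Bigl(1-\frac{1+2\theta}{K}\Bigr).
\]
Letting $\theta\to1$, we obtain $K^2-5K+2\ge0$. Since $K\ge1$, the theorem follows.
\end{proof}

\section{Upper Bounds}
\noindent We begin with $l_\infty$ and $c_0$. The earlier constructions \cite{P,CP,M} also use truncations, including ones whose level depends on $\|x\|$. We arrange them so that the Lipschitz constants of the successive steps do not accumulate.

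\begin{definition}
For $x,y\in l_\infty$ and $t\ge0$, the truncation of $y$ to the ball of radius $t$ about $x$ is the sequence $Q_t(x;y)$ given by
\[
Q_t(x;y)_j:=\min\bigl\{\max\{y_j,\,x_j-t\},\,x_j+t\bigr\}.
\]
\end{definition}

\noindent This number lies between $x_j$ and $y_j$, so $Q_t(x;y)\in c_0$ when $x,y\in c_0$. For either sign $\sigma=\pm1$,
\begin{equation}\label{trunc}
\sigma Q_t(x;y)_j\ge\sigma x_j-t\qquad\text{and}\qquad \sigma Q_t(x;y)_j\ge\min\{\sigma y_j,\ \sigma x_j+t\}.
\end{equation}

\begin{lemma}\label{build}
Let $X$ be $c_0$ or $l_\infty$, let $b>0$, and let $h:X\to X$ be $1$-Lipschitz. Suppose that for each $y\in X$ there are an index $j$ and a sign $\sigma$ with
\begin{equation}\label{good}
\sigma h(y)_j\ge1\qquad\text{and}\qquad\sigma y_j\ge-b.
\end{equation}
Then $X$ has a $K$-Lipschitz retraction, where $K$ is the larger root of $K^2-(b+4)K+2=0$.
\end{lemma}

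\begin{proof}
Note that $K>2$. For $x\in B_X$, put $t:=(K-1)(1-\|x\|)$ and
\[
F(x):=Q_{b+1}\bigl(Kx;h(Kx)\bigr),\qquad R(x):=Q_1\bigl(0;Q_t(x;F(x))\bigr).
\]
Each coordinate of $R$ is obtained by taking maxima and minima of the functions $h(Kx)_j$, $Kx_j\pm(b+1)$, $x_j\pm t$ and $\pm1$. These are all $K$-Lipschitz in $x$, so $R$ is $K$-Lipschitz. It maps into $B_X$, and it fixes $S_X$ because $t=0$ there.

It remains to show that $\|R(x)\|=1$ when $\|x\|<1$. By \eqref{trunc}, it is enough to find $j$ and $\sigma$ with
\[
\sigma F(x)_j\ge1\qquad\text{and}\qquad\sigma x_j+t\ge1,
\]
for then $R(x)_j=\sigma$.

Suppose $K\|x\|>b+2$. Since also $\|x\|+t>1$, we can choose $j$ and $\sigma$ with $K\sigma x_j\ge b+2$ and $\sigma x_j+t\ge1$. The first inequality of \eqref{trunc} gives $\sigma F(x)_j\ge1$.

Suppose $K\|x\|\le b+2$. Take $j$ and $\sigma$ from \eqref{good} with $y=Kx$. The second inequality of \eqref{trunc} gives $\sigma F(x)_j\ge1$, and the equation for $K$ gives
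\[
\sigma x_j+t\ge-\frac bK+(K-1)\Bigl(1-\frac{b+2}{K}\Bigr)=1.\qedhere
\]
\end{proof}

\noindent The two maps $h$ below are variants of the classical shift-type maps without fixed points (see \cite{GK} and \cite[Section 2]{BWW}). In \cite{M}, the corresponding input for $l_\infty$ is Bolibok's minimal displacement estimate \cite{B}.

\begin{theorem}\label{linf}
$k_0(l_\infty)\le3+\sqrt7$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{build} with $b=2$ and
\[
h(y):=(L-1,\,-y_1-1,\,-y_2-1,\,\dots),\qquad L:=\limsup_j y_j.
\]
This map is $1$-Lipschitz. If \eqref{good} failed at $y$ for all $j$ and $\sigma$, we would have
\begin{align*}
L\le0&\implies y_1>2, & y_j\ge0&\implies y_{j+1}>2,\\
L\ge2&\implies y_1<-2, & y_j\le-2&\implies y_{j+1}<-2.
\end{align*}
By the first row, some term of $y$ is non-negative, and all later terms exceed $2$. Hence $L\ge2$. By the second row, every term is then below $-2$, a contradiction.
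\end{proof}

\begin{theorem}\label{c0up}
$k_0(c_0)\le\frac12(5+\sqrt{17})$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{build} with $b=1$ and $h(y):=(1,-y_1,-y_2,\dots)$. Condition \eqref{good} holds with $\sigma=1$ at the first index $j$ for which $y_j\ge-1$. Such an index exists because $y\in c_0$.
\end{proof}

\begin{remark}
Together with Theorem \ref{c0low}, this shows that $k_0(c_0)=\frac12(5+\sqrt{17})$ and that the infimum is attained.
\end{remark}

\noindent Our last result concerns $l_1$. The retraction is Mahesh's, and it refines the splitting into a head and a shifted tail used in \cite{AC}. We show that it is enough to estimate it on ordered pairs of points. A similar reduction is familiar from the work of Crandall and Tartar \cite{CT}.

\begin{theorem}\label{l1}
$k_0(l_1)\le4+\sqrt{13}$.
\end{theorem}

\begin{proof}
Let $Ux:=(0,x_1,x_2,\dots)$ and $e_1:=(1,0,0,\dots)$. For $0\le t\le\|x\|$, define the head of $x$ of mass $t$, and the vector obtained by shifting the rest of $x$:
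\[
(C_tx)_j:=\sign(x_j)\min\Bigl\{|x_j|,\Bigl(t-\sum_{i<j}|x_i|\Bigr)^+\Bigr\},\qquad G_tx:=C_tx+U(x-C_tx).
\]
The two summands of $G_tx$ are disjoint, and $\|C_tx-C_{t'}x\|=|t-t'|$. Hence
\begin{equation}\label{cut}
\|G_tx\|=\|x\|,\qquad\|G_tx-G_{t'}x\|\le2|t-t'|.
\end{equation}
Put $K:=4+\sqrt{13}$, $a:=3/K$ and $m(r):=\frac K4(r^2-a^2)-(r-a)$. Then $m(a)=0$, $m(1)=1$, and $m'\ge\frac12$ on $[a,1]$. By convexity, $0\le m(r)<r$ for $a\le r<1$. Define
\[
R(x):=\begin{cases}(1-\|x\|/a)\,e_1+Ux/a&\text{if }\|x\|\le a,\\[2pt]
G_{m(\|x\|)}x/\|x\|&\text{if }a\le\|x\|\le1.\end{cases}
\]
The formulas agree when $\|x\|=a$, both give unit vectors, and $R(x)=x$ when $\|x\|=1$.

Write $x\preceq y$ if each $x_j$ lies between $0$ and $y_j$. For arbitrary $x,y\in B_{l_1}$, let $z_j$ be the median of $0,x_j,y_j$. Then $z\preceq x$, $z\preceq y$ and $\|x-y\|=\|x-z\|+\|z-y\|$. So it suffices to prove $\|R(y)-R(x)\|\le K\|y-x\|$ when $x\preceq y$. The first formula for $R$ is $(2/a)$-Lipschitz, and $2/a<K$. Cutting the segment $[x,y]$ at norm $a$ if necessary, we may thus assume that
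\[
a\le r:=\|x\|<s:=\|y\|.
\]
Put $\delta:=\|y-x\|=s-r$, $t:=m(r)$ and $\mu:=m(s)-m(r)\ge\delta/2$.

Let $j$ be the first index with $\sum_{i\le j}|x_i|>t$, and let $d$ be the restriction of $y-x$ to the indices below $j$. Since $x\preceq y$, we have $C_tx+d=C_{t'}y$, where $t':=t+\|d\|$. It follows that
\[
\|G_{t'}y-G_tx\|=\|d+U(y-x-d)\|\le\delta.
\]
Also $|m(s)-t'|=\bigl|\mu-\|d\|\bigr|\le\mu$, because $0\le\|d\|\le\delta\le2\mu$. So \eqref{cut} gives $\|G_{m(s)}y-G_tx\|\le\delta+2\mu$. Finally,
\[
s\|R(y)-R(x)\|=\|G_{m(s)}y-G_tx-\delta R(x)\|\le2(\delta+\mu)=\tfrac K2(s^2-r^2)\le Ks\delta.\qedhere
\]
\end{proof}

\section{Disclosure of AI usage}
\noindent This paper, including its proofs, was produced by Claude, an AI model made by Anthropic. It has not been refereed or formally verified.

\begin{thebibliography}{99}

\bibitem{AC} M. Annoni and E. Casini, \emph{An upper bound for the Lipschitz retraction constant in $l_1$}, Studia Math. 180 (2007), 73--76.

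\bibitem{BS} Y. Benyamini and Y. Sternfeld, \emph{Spheres in infinite-dimensional normed spaces are Lipschitz contractible}, Proc. Amer. Math. Soc. 88 (1983), 439--445.

\bibitem{B} K. Bolibok, \emph{The minimal displacement problem in the space $l^\infty$}, Cent. Eur. J. Math. 10 (2012), 2211--2214.

\bibitem{BWW} K. Bolibok, A. Wi\'snicki and J. Wo\'sko, \emph{The minimal displacement and extremal spaces}, arXiv:1305.0246.

\bibitem{CP} E. Casini and \L. Piasecki, \emph{The minimal displacement and optimal retraction problems in some Banach spaces}, J. Nonlinear Convex Anal. 18 (2017), 61--71.

\bibitem{CT} M. G. Crandall and L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem{GK} K. Goebel and W. A. Kirk, \emph{Topics in Metric Fixed Point Theory}, Cambridge University Press, 1990.

\bibitem{Kr} M. A. Krasnosel'skii, \emph{Two remarks on the method of successive approximations}, Uspekhi Mat. Nauk 10 (1955), 123--127.

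\bibitem{M} S. Mahesh, \emph{Improved bounds for the Lipschitz retraction constant in classical Banach spaces}, arXiv:2609.13342 (2026).

\bibitem{P} \L. Piasecki, \emph{Retracting a ball onto a sphere in some Banach spaces}, Nonlinear Anal. 74 (2011), 396--399.

\end{thebibliography}

\end{document}
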